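# Sharp Constants for Mean Estimation under Heterogeneous Differential Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform estimates the mean of a bounded distribution from users who demand different levels of central differential privacy. A weighted average with Laplace noise was shown to be minimax optimal up to a logarithmic factor by Fallah, Makhdoumi, Malekian, and Ozdaglar, and up to a large constant by Chaudhuri, Miagkov, and Courtade. We find the exact constant. As the error tends to zero, the worst-case ratio between the error of the best linear estimator and the minimax error converges to an explicit number $\rho\in(1,\pi/e]$, numerically about $1.06$. A nonlinear estimator attains this gain with only two privacy levels. The ratio tends to one whenever $\sum_i\varepsilon_i(\max_j\varepsilon_j-\varepsilon_i)\le4$, and the threshold $4$ cannot be raised. For every number of users and all privacy levels, we also prove that a shrunken linear estimator is within a factor $3$ of minimax, and we construct in polynomial time an estimator that is within a factor $1+\delta$.

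## 1. Introduction

A platform that buys data from privacy sensitive users has to decide how much privacy to promise each of them, and how to estimate under those promises. The second decision sets the terms of the first, because the value of a user's privacy loss is the estimation error that it removes. Fallah et al. (2024) base their data acquisition mechanism on linear estimators, which add Laplace noise to a weighted average of the data. Their Theorem 1 justifies this choice up to a factor $O(\log n)$ when all $n$ privacy levels are at most one. Chaudhuri et al. (2025) remove the logarithm and the restriction on the levels. Their result leaves open whether a nonlinear estimator can help at all, and whether it might reduce the error many times over.

This paper answers both questions. The best linear estimator has error $1/(4N)$, where $N$ is an effective sample size determined by the privacy levels $\boldsymbol\varepsilon$. We prove that the minimax error $\mathcal L(\boldsymbol\varepsilon)$ satisfies

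$$
\frac{1-O(N^{-1/4})}{\rho}\;\le\;4N\,\mathcal L(\boldsymbol\varepsilon)\;\le\;1,
$$

uniformly in $n$ and $\boldsymbol\varepsilon$, and that both ends are asymptotically attained. The constant $\rho$ is the largest factor by which a nonlinear rule can beat a linear one in estimating a Gaussian variable observed in Laplace noise.

We then study the error for a given vector of levels. When the levels are not too dispersed, the linear estimator is asymptotically minimax with constant one. For arbitrary levels, we give a Polynomial Time Approximation Scheme (PTAS) for the minimax estimator. As an application, we bound what the platform loses in data acquisition by restricting itself to linear estimators.

The main technical idea is to split each user in two. One part is a public sample that carries a fraction of the user's signal. The other part reaches the estimator only through the privacy constraint. After this split, the problem involves a Gaussian observation and a single one-dimensional private channel, and it can be solved exactly. The right fractions are the weights of the best linear estimator, which is why the comparison is sharp.

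### 1.1. Related Literature

Our starting point is Theorem 1 of Fallah et al. (2024). Their lower bound divides the users into two groups, treated with Kullback–Leibler divergence and total variation, respectively. Our split is a fractional version of that division. The optimal linear weights were found by Cummings et al. (2023), Chaudhuri and Courtade (2023), and Chaudhuri et al. (2025). The last two papers prove optimality up to a constant, for two levels and for arbitrary levels, respectively. One step of the general comparison alone costs a factor $443$.

Cyffers and Ziani (2026) compare linear estimators with thresholding rules and ask for a characterization of the optimal estimator with more than two levels. Dong and Ge (2026) treat Gaussian data up to logarithmic factors. Ferrando et al. (2021) and Lowy et al. (2024) study linear combinations of public and private data. We differ from these papers by identifying the sharp constant against all private estimators.

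Several of our tools come from earlier work. The Bayes optimality of geometric and Laplace noise for a single query is due to Ghosh et al. (2012) and Fernandes et al. (2021). We prove the version we need through one-sided tests, in the spirit of Awan and Slavković (2018). Our finite-sample bound uses the information inequality as in Hodges and Lehmann (1951). The PTAS uses privacy amplification by sampling, as in Jorgensen et al. (2015), and the linear programming formulation of Ghosh et al. (2012) and Gupte and Sundararajan (2010). The number $\rho$ plays the role that the Ibragimov–Khas'minskii constant plays for bounded normal means (Donoho et al. 1990).

Section 2 sets up the estimation problem. Section 3 states the sharp bounds, and Section 4 gives the PTAS. Section 5 turns to data acquisition, and Section 6 concludes. The proofs are in the appendix.

## 2. Central differential privacy and the platform's estimation problem

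### 2.1. The minimax error

Users $i=1,\dots,n$ hold independent samples $X_i$ from an unknown distribution $P$ on $[-1/2,1/2]$ with mean $\theta$. Their privacy levels $\boldsymbol\varepsilon\in(0,\infty)^n$ are known to the platform. Users with level zero can be deleted.

**Definition 1 (Central differential privacy).** A randomized estimator $T$ is *$\boldsymbol\varepsilon$-private* if
$$\mathbb P(T(\mathbf x)\in B)\le e^{\varepsilon_i}\,\mathbb P(T(\mathbf x')\in B)$$
for every $i$, every measurable $B$, and all datasets $\mathbf x,\mathbf x'$ that differ only in coordinate $i$.

The *error* of $T$ is $\sup_P\mathbb E(T-\theta)^2$. The minimax error $\mathcal L(\boldsymbol\varepsilon)$ is the infimum of this quantity over $\boldsymbol\varepsilon$-private estimators. Throughout, $Z$ is a standard Laplace variable, with density $e^{-|z|}/2$ and variance $2$. Constants denoted by $C$ or hidden in $O(\cdot)$ are universal unless we say otherwise.

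### 2.2. The best linear estimator

A *linear estimator* has the form $\sum_iw_iX_i+bZ$ with $\sum_iw_i=1$. It is $\boldsymbol\varepsilon$-private exactly when $|w_i|\le b\varepsilon_i$ for all $i$, and its error is $\frac14\sum_iw_i^2+2b^2$.

Let $\tau>0$ be the unique solution of $\sum_i\varepsilon_i(\tau-\varepsilon_i)^+=8$, and define

$$
\lambda_i=\min\{1,\varepsilon_i/\tau\},\qquad N=\sum_i\lambda_i,\qquad I=4\sum_i\lambda_i^2,\qquad A=\sum_i(1-\lambda_i)\varepsilon_i=\frac8\tau .
$$

The following lemma restates the known optimal weights in the form we use.

**Lemma 1.** *We have $I+A^2/2=4N$. The smallest error of an $\boldsymbol\varepsilon$-private linear estimator is $1/(4N)$, and it is attained by $w_i=\lambda_i/N$ and $b=1/(\tau N)$.*

## 3. Optimal estimation with sharp constants

### 3.1. The exact cost of using a linear estimator

Let $G\sim\mathcal N(0,s^2)$ be independent of $Z$, and let $\operatorname{mmse}(s)=\mathbb E\operatorname{Var}(G\mid G+Z)$. The best linear predictor of $G$ from $G+Z$ has mean squared error $2s^2/(2+s^2)$. Define

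$$
\rho=\sup_{s>0}\ \frac{2s^2/(2+s^2)}{\operatorname{mmse}(s)}. \tag{1}
$$

**Lemma 2.** $1<\rho\le\pi/e<1.156$.

Numerical quadrature gives the values $1.055$, $1.056$, $1.049$, $1.040$ for the ratio in (1) at $s=0.75,\,1,\,1.25,\,1.5$, and indicates that $\rho\approx1.06$. No proof relies on these values.

**Theorem 1.** *The minimax error has the following properties.*

*(a) For every $n$ and $\boldsymbol\varepsilon$,*
$$
\frac1{12(N+1)}\le\frac{1}{4(1+\sqrt{2N})^2}\le\mathcal L(\boldsymbol\varepsilon)\le\frac1{4(N+1)} .
$$
*The upper bound is attained by $N/(N+1)$ times the best linear estimator.*

*(b) For every $n$ and $\boldsymbol\varepsilon$,*
$$
\mathcal L(\boldsymbol\varepsilon)\ge\frac{1-CN^{-1/4}}{4\rho N}.
$$

*(c) There is a sequence of vectors $\boldsymbol\varepsilon$, each with two distinct levels that are at most one, along which $N\to\infty$ and $4N\mathcal L(\boldsymbol\varepsilon)\to1/\rho$.*

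By part (a), $N\to\infty$ if and only if $\mathcal L(\boldsymbol\varepsilon)\to0$. Part (b) therefore applies to every sequence of problems in which consistent estimation is possible.

To prove part (b), we generate $X_i$ from a public sample with mean about $\lambda_i\theta$. We supply the missing mean $(1-\lambda_i)\theta$ by flipping that sample with a small probability. The public samples have Fisher information about $I$. Given these samples, privacy limits the logarithmic derivative in $\theta$ of every output probability to about $A$. Under such a constraint, the best channel adds Laplace noise of variance $2/A^2$. Linear rules in the resulting problem have error $1/(I+A^2/2)=1/(4N)$, and nonlinear rules gain at most the factor $\rho$.

An example shows where the gain comes from. Suppose $k$ users have level $1$ and $k^2$ users have a level of order $k^{-3/2}$. The first group yields an estimate with nearly Gaussian error, and the second yields one with nearly Laplace error of the same order. When the two estimates are far apart, the heavier-tailed Laplace error is the likely cause. The platform should then rely on the first group, which no fixed weighting can do. This is the construction behind part (c).

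### 3.2. When the linear estimator is asymptotically minimax

Let $\varepsilon_{\max}=\max_i\varepsilon_i$. We measure the dispersion of the levels by
$$
D(\boldsymbol\varepsilon)=\sum_i\varepsilon_i(\varepsilon_{\max}-\varepsilon_i).
$$
The optimal linear weights are proportional to $\boldsymbol\varepsilon$ exactly when $D(\boldsymbol\varepsilon)\le8$. The next theorem shows that half of this threshold guarantees optimality among all estimators.

**Theorem 2.** *If $D(\boldsymbol\varepsilon)\le4$, then*
$$
\mathcal L(\boldsymbol\varepsilon)=\bigl(1-O(N^{-1/4})\bigr)\,\frac{2+\frac14\sum_i\varepsilon_i^2}{(\sum_i\varepsilon_i)^2}=\frac{1-O(N^{-1/4})}{4N}.
$$
*For every $d>4$, there is a sequence of vectors with two distinct levels and $D(\boldsymbol\varepsilon)\le d$ along which $N\to\infty$ and $\limsup4N\mathcal L(\boldsymbol\varepsilon)<1$.*

In particular, with a common level $\varepsilon$, the minimax error is asymptotic to $\frac1{4n}+\frac2{n^2\varepsilon^2}$ whenever this quantity tends to zero.

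The proof writes an arbitrary estimator as the proportionally weighted average plus a residual. A nonlinear estimator could gain by making this residual negatively correlated with the sampling error. Two integrations by parts show that such a correlation forces the residual to be larger. When $D(\boldsymbol\varepsilon)\le4$, the increase cancels the gain.

## 4. Computing a nearly minimax estimator

Theorems 1 and 2 compare the minimax error with the linear one. We now close the remaining gap for each given vector of levels. We count real arithmetic, elementary functions, and elementary random draws at unit cost.

**Theorem 3.** *For every $\delta\in(0,1/2)$, $n$, and $\boldsymbol\varepsilon$, one can construct and run, in time $(n+1)^{O(\delta^{-1}\log(1/\delta))}$, an $\boldsymbol\varepsilon$-private estimator with error at most $(1+\delta)\mathcal L(\boldsymbol\varepsilon)$.*

The direct linear program for the minimax estimator has one output distribution for each of $2^n$ binary datasets. We shrink it by showing that only the levels within a constant factor of $(N+1)^{-1/2}$ need to be distinguished. The algorithm has four steps:

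1. Cap the very large levels.
2. Bundle the users with very small levels, and represent each bundle by one random member.
3. Round the remaining levels down to $O(\delta^{-1}\log(1/\delta))$ values.
4. Solve a linear program over estimators that see only one count for each level.

It is easy to check that these steps preserve privacy. Most of the proof shows that each step raises the minimax error by only a factor $1+O(\delta)$.

## 5. Data acquisition with arbitrary estimators

Fallah et al. (2024, Theorem 3) reduce the design of the central mechanism to a pointwise program in the users' virtual costs $\psi_i\ge0$. At the worst-case variance $1/4$, its value is
$$
\mathrm{LIN}=\inf_{\mathbf y\ge0}\ (n+1)\frac{2+\frac14\sum_iy_i^2}{(\sum_iy_i)^2}+\sum_i\psi_iy_i .
$$
If the platform may use any private estimator, and evaluates it by its worst-case error, the corresponding value is
$$
\mathrm{OPT}=\inf_{\boldsymbol\varepsilon\ge0}\ (n+1)\mathcal L(\boldsymbol\varepsilon)+\sum_i\psi_i\varepsilon_i .
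$$

**Corollary 1.** *If $\psi_i\le\bar\psi$ for all $i$, then $\mathrm{OPT}\le\mathrm{LIN}\le(\rho+O(n^{-1/6}))\,\mathrm{OPT}$, where the implied constant depends only on $\bar\psi$.*

In a large market, the restriction to linear estimators thus raises this objective by at most a factor of about $\rho$.

## 6. Conclusion and discussion

Linear estimators are not exactly minimax under heterogeneous privacy, and their largest asymptotic loss is the factor $\rho$. They have no asymptotic loss when $D(\boldsymbol\varepsilon)\le4$. For any levels, the minimax error can be approached in polynomial time. The following questions remain open.

- **A closed form for all levels.** When $D(\boldsymbol\varepsilon)>4$, we determine the minimax error in general only up to the factor $\rho$, or algorithmically.
- **Small effective sample sizes.** We do not claim that the factor $3$ in Theorem 1(a), or the remainder $N^{-1/4}$, is optimal.
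- **Running time.** The exponent in Theorem 3 grows with $1/\delta$. We do not know a scheme that is also polynomial in $1/\delta$.

## Appendix. Proofs and additional details

### A.1. Preliminaries

Replace each $X_i$ by an independent $\pm1/2$ variable with conditional mean $X_i$. This preserves $\theta$, and composing it with a private estimator preserves privacy. Hence we may assume that $X_i\in\{\pm1/2\}$, with variance $\sigma^2=1/4-\theta^2$. In lower bounds we may also assume $|T|\le1/2$.

For a bounded function $F$ of $(\mathbf X,T)$, let $\Delta_iF=\mathbb E[F\mid X_i=\frac12]-\mathbb E[F\mid X_i=-\frac12]$. Then
$$
\frac{d}{d\theta}\mathbb EF=\sum_i\Delta_iF,\qquad \mathbb E[(X_i-\theta)F]=\sigma^2\Delta_iF. \tag{A1}
$$

Suppose the inputs are independent, with arbitrary probabilities $p_i=\mathbb P(X_i=1/2)$. If $F$ depends only on $T$ and $(X_j)_{j\ne i}$, then privacy gives
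$$
\Bigl|\frac{\partial}{\partial p_i}\mathbb EF\Bigr|=|\Delta_iF|\le(e^{\varepsilon_i}-1)\,\mathbb E|F| . \tag{A2}
$$

For $N\ge1$, put $\gamma=N^{-1/4}$. Set $\mu_i=1$ if $\varepsilon_i>\gamma$, and $\mu_i=\lambda_i$ otherwise. Lemma 1 gives $A\le\sqrt{8N}$, so
$$
I':=4\sum_i\mu_i^2\le I+8\sum_{\varepsilon_i>\gamma}(1-\lambda_i)\le I+\frac{8A}{\gamma}=I+O(\gamma N). \tag{A3}
$$

### A.2. Proofs

#### Proof of Lemma 1

The equation for $\tau$ gives $\sum_i\lambda_i(1-\lambda_i)=8/\tau^2=A^2/8$. Hence $I+A^2/2=4N$. The stated estimator is private, and its error is $(I/16+A^2/32)/N^2=1/(4N)$. For any private linear estimator, Cauchy–Schwarz gives
$$
1=\sum_i\lambda_iw_i+\sum_i(1-\lambda_i)w_i\le\sqrt I\,\frac{\|w\|_2}{2}+Ab\le\sqrt{I+A^2/2}\,\sqrt{\|w\|_2^2/4+2b^2}.\qquad\blacksquare
$$

#### Proof of Lemma 2

Let $f$ be the density of $G+Z$, so that $|f'|\le f$. Gaussian integration by parts gives
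$$
\psi(y):=\mathbb E[G\mid G+Z=y]=-s^2f'(y)/f(y).
$$
Thus $\psi$ is continuous and bounded. It differs from the best linear predictor, so $\rho>1$.

For the upper bound, let $h$ denote differential entropy. We have $h(Z)=\log(2e)$, and a Gaussian maximizes entropy for a given variance. Therefore
$$
\operatorname{mmse}(s)\ge\frac{e^{2h(G\mid G+Z)}}{2\pi e}=\frac{e^{2[h(G)+h(Z)-h(G+Z)]}}{2\pi e}\ge\frac{s^2}{s^2+2}\cdot\frac{4e^2}{2\pi e}=\frac e\pi\cdot\frac{2s^2}{2+s^2}.\qquad\blacksquare
$$

#### Proof of Theorem 1

We use two lemmas, which are proved after the theorem.

**Lemma A1.** *For $\boldsymbol\nu\in[0,1]^n$, let $H=4\sum_i\nu_i^2+\bigl(\sum_i2(1-\nu_i)\sinh(\varepsilon_i/2)\bigr)^2$. Then $\mathcal L(\boldsymbol\varepsilon)\ge(2+\sqrt H)^{-2}$.*

**Lemma A2.** *Let $U$ be Gaussian with variance $1/J$, and let $a>0$. Suppose that for all measurable $B$ and all $u,u'$,*
$$\mathbb P(T\in B\mid U=u)\le e^{a|u-u'|}\,\mathbb P(T\in B\mid U=u').$$
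*Then $\mathbb E(T-U)^2\ge1/\bigl(\rho(J+a^2/2)\bigr)$.*

**Part (a).** The best linear estimator is unbiased, with variance at most $1/(4N)$. Multiplying it by $N/(N+1)$ gives error at most $(N/4+1/4)/(N+1)^2$, which is the upper bound.

For the lower bound, take $\nu_i=\min\{1,\sqrt2\lambda_i\}$. Suppose $\nu_i<1$, and put $z=\lambda_i/(1-\lambda_i)$. The inequality $\varepsilon_i(\tau-\varepsilon_i)\le8$ says that $\varepsilon_i^2\le8z$. Since $\sinh x\le xe^{x^2/6}$ for $x\ge0$,
$$
2\sinh(\varepsilon_i/2)\le\varepsilon_ie^{z/3},\qquad 1-\nu_i=(1-\lambda_i)\bigl(1-(\sqrt2-1)z\bigr)\le(1-\lambda_i)e^{-z/3}.
$$
Hence $H\le2I+A^2=8N$, and Lemma A1 applies. Finally, $(1+\sqrt{2N})^2\le3(1+N)$ by Cauchy–Schwarz.

**Part (b).** We may assume that $N$ is large. Fix a private estimator $T$ with error $R$, and use $\gamma$, $\mu_i$, $I'$ from (A3).

*Step 1: Splitting the users.* Let $P_u$ be the law on $\{\pm1/2\}$ given by $P_u(x)=e^{4ux}/(2\cosh2u)$. Its mean is $\theta(u)=\frac12\tanh2u$. Put $I_0=\gamma N$ and draw $U\sim\mathcal N(0,1/I_0)$. Given $U=u$, draw independent variables $W_i\sim P_{\mu_iu}$.

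For $0\le u\le\gamma$, define
$$
\alpha_i(u)=1-\frac{1+e^{4\mu_iu}}{1+e^{4u}},
$$
and put $\alpha_i(u)=\alpha_i(\gamma)$ for $u>\gamma$. We obtain $X_i$ from $W_i$ by independent flips. If $u\ge0$, we change $-1/2$ to $1/2$ with probability $\alpha_i(u)$. If $u<0$, we change $1/2$ to $-1/2$ with probability $\alpha_i(-u)$. We then run $T$ on $\mathbf X$.

For $|u|\le\gamma$, the $X_i$ are independent with law $P_u$. Moreover, $\mathbb P(|U|>\gamma)\le2e^{-N^{1/4}/2}$ and $|u-\theta(u)|\le4|u|^3/3$. Therefore
$$
\|T-U\|_2\le\sqrt{R+\mathbb P(|U|>\gamma)}+\|U-\theta(U)\|_2\le\sqrt R+O(N^{-9/8}). \tag{A4}
$$

*Step 2: The channel given $\mathbf W$.* For $0<u<\gamma$,
$$
0\le\alpha_i'(u)=2(1-\alpha_i(u))\bigl[1-\mu_i+\tanh2u-\mu_i\tanh2\mu_iu\bigr]\le2(1-\mu_i)(1+4\gamma).
$$
The last inequality holds because the derivative of $\mu\tanh2\mu u$ in $\mu$ lies in $[0,4u]$ for $\mu\in[0,1]$.

Only users with $\varepsilon_i\le\gamma$ are ever flipped, and for them $e^{\varepsilon_i}-1\le(1+\gamma)\varepsilon_i$. Put $b_i=(1-\mu_i)\varepsilon_i$, so that $b_i\le\gamma$ and $\sum_ib_i\le A$. Given $\mathbf W=w$, only the users with one particular sign of $w_i$ can be flipped at a given $u$. Also,
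$$
2\max\Bigl\{\sum_{w_i>0}b_i,\sum_{w_i<0}b_i\Bigr\}=\sum_ib_i+2\Bigl|\sum_ib_iw_i\Bigr|.
$$
By (A2), the conditional channel from $U$ to $T$ therefore satisfies the hypothesis of Lemma A2 with
$$
a(w)=(1+\gamma)(1+4\gamma)\Bigl(A+2\Bigl|\sum_ib_iw_i\Bigr|\Bigr).
$$
Conditioning on $U$ gives $\mathbb E(\sum_ib_iW_i)^2\le A^2/I_0+\gamma A/4=O(N^{1/4})$. Thus
$$
\mathbb E\,a(\mathbf W)^2\le A^2+O(\gamma N). \tag{A5}
$$

*Step 3: The posterior.* Let $f_w$ be the density of $U$ given $\mathbf W=w$, and put $J=I_0+I'$. We have
$$
(\log f_w)'(u)=-I_0u+4\sum_i\mu_i\bigl(w_i-\theta(\mu_iu)\bigr),\qquad 0<-(\log f_w)''\le J.
$$
Let $\hat u$ be the mode of $f_w$. Then $f_w$ is pointwise at least $c(w)$ times the $\mathcal N(\hat u,1/J)$ density, where $c(w)=f_w(\hat u)\sqrt{2\pi/J}\le1$.

By unimodality, $f_w(\hat u)=\frac12\int|f_w'|$. Consequently,
$$
\mathbb E\,c(\mathbf W)=\sqrt{\frac{\pi}{2J}}\;\mathbb E|Q|,\qquad\text{where } Q=(\log f_{\mathbf W})'(U).
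$$

We use the following form of the central limit theorem (Chen et al. 2011, Chapter 3). A sum of independent centered variables $\zeta_i$ with total variance $v$ is within Wasserstein-1 distance $C\sum_i\mathbb E|\zeta_i|^3/v$ of $\mathcal N(0,v)$.

Given $U$, the variables $\zeta_i=4\mu_i(W_i-\theta(\mu_iU))$ are independent, centered, and bounded by $4$. Their total variance lies in $[I'(1-4U^2),I']$. Their sum is therefore within distance $4C+4U^2\sqrt{I'}$ of $\mathcal N(0,I')$. Since $I_0U\sim\mathcal N(0,I_0)$ and $\sqrt{I'}/I_0=O(1)$, we obtain $\mathbb E|Q|\ge\sqrt{2J/\pi}-O(1)$. Hence
$$
\mathbb E\,c(\mathbf W)\ge1-O(J^{-1/2})\ge1-O(\gamma). \tag{A6}
$$

*Step 4: Conclusion.* Apply Lemma A2 conditionally on $\mathbf W$, with the Gaussian minorant in place of the posterior. Then use Cauchy–Schwarz and $\sqrt c\ge c$ to get
$$
\mathbb E(T-U)^2\ge\mathbb E\,\frac{c(\mathbf W)}{\rho\,(J+a(\mathbf W)^2/2)}\ge\frac{(\mathbb E\,c(\mathbf W))^2}{\rho\,(J+\mathbb E\,a(\mathbf W)^2/2)}\ge\frac{1-O(\gamma)}{4\rho N}.
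$$
The last step uses (A3), (A5), (A6), and $I+A^2/2=4N$. Combining this with (A4) proves part (b).

**Part (c).** Fix $s>0$, let $k$ be large, and put $a=2s\sqrt k$. Take $k$ users with level $1$ and $k^2$ users with level $a/k^2$. Then $\tau=8/a+a/k^2$ and $N=k+a/\tau$, so
$$
\frac{a^2}{4N}\to\frac{2s^2}{2+s^2}. \tag{A7}
$$

Let $\bar X_1,\bar X_2$ be the averages of the $\pm1/2$ data in the two groups, and let $Z_1,Z_2$ be independent standard Laplace variables. The pair $Y_1=\bar X_1+Z_1/k$, $Y_2=\bar X_2+Z_2/a$ is $\boldsymbol\varepsilon$-private. Let $[Y_1]$ be the projection of $Y_1$ onto $[-1/2,1/2]$, and let $G_0$ be an independent standard normal variable. With $\psi$ as in the proof of Lemma 2, define
$$
Y_1'=Y_1+\frac{[Y_1]\,G_0}{\sqrt k},\qquad T=Y_1'-\frac1a\,\psi\bigl(a(Y_1'-Y_2)\bigr).
$$

Consider any convergent sequence $\theta_k\to\theta$. The pair $(a(Y_1'-\theta_k),\,a(Y_2-\theta_k))$ converges in law to $(G,Z)$ with independent coordinates. The variance of $G$ is $4s^2(1/4-\theta^2)+4s^2\theta^2=s^2$. The first coordinate has bounded fourth moments, and $\psi$ is bounded and continuous. Hence
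$$
a^2\,\mathbb E(T-\theta_k)^2\to\mathbb E\bigl(G-\psi(G-Z)\bigr)^2=\operatorname{mmse}(s).
$$
By compactness, this convergence is uniform in the mean. With (A7), it gives $\limsup4N\mathcal L(\boldsymbol\varepsilon)\le\operatorname{mmse}(s)(2+s^2)/(2s^2)$. Let $s$ run through a maximizing sequence in (1), and pass to a diagonal sequence. Part (b) supplies the matching lower bound. $\blacksquare$

#### Proof of Lemma A1

Write $f(\mathbf x)=\mathbb E[T\mid\mathbf X=\mathbf x]$, $v(\mathbf x)=\operatorname{Var}(T\mid\mathbf X=\mathbf x)$, and $m(\theta)=\mathbb ET$. By (A1) and Bessel's inequality, $\sigma^2\sum_i(\Delta_iT)^2\le\operatorname{Var}f(\mathbf X)$.

Suppose $\mathbf x'$ differs from $\mathbf x$ in coordinate $i$. The likelihood ratio of the two output laws has mean one and lies in $[e^{-\varepsilon_i},e^{\varepsilon_i}]$. Its variance is thus at most $(e^{\varepsilon_i}-1)(1-e^{-\varepsilon_i})=4\sinh^2(\varepsilon_i/2)$. It follows that $|f(\mathbf x')-f(\mathbf x)|\le2\sinh(\varepsilon_i/2)\sqrt{v(\mathbf x)}$. Averaging gives $|\Delta_iT|\le2\sinh(\varepsilon_i/2)\sqrt{\mathbb Ev(\mathbf X)}$.

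Now write $m'=\sum_i\nu_i\Delta_iT+\sum_i(1-\nu_i)\Delta_iT$, and apply the two bounds to the two sums. We have $\operatorname{Var}T=\operatorname{Var}f+\mathbb Ev$ and $4\sigma^2\le1$, so Cauchy–Schwarz yields
$$
m'(\theta)^2\le\frac{H}{4\sigma^2}\operatorname{Var}T .
$$

Put $r=\sqrt H/2$ and $\beta(\theta)=m(\theta)-r\theta/(1+r)$. Expanding and dropping the terms quadratic in $\beta$ and $\beta'$, we get
$$
\mathbb E(T-\theta)^2\ge(m-\theta)^2+\frac{\sigma^2m'^2}{r^2}\ge\frac1{4(1+r)^2}+\frac{2(\sigma^2\beta'-r\theta\beta)}{r(1+r)} .
$$
The function $\sigma^r\beta$ vanishes at $\theta=\pm1/2$, and its derivative is $\sigma^{r-2}(\sigma^2\beta'-r\theta\beta)$. By Rolle's theorem, the last term in the display vanishes at some interior $\theta$. $\blacksquare$

#### Proof of Lemma A2

For all real $t$ and $u$,
$$
(t-u)^2=2\int_{\mathbb R}(c-u)\bigl(\mathbf 1\{t>c\}-\mathbf 1\{u>c\}\bigr)\,dc, \tag{A8}
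$$
and the integrand is nonnegative.

Fix $c$ and put $\phi(u)=\mathbb P(T>c\mid U=u)$. Let $Y=U+Z/a$, and let $F$ be the distribution function of $Z$. Either $\phi$ is identically $0$ or $1$, or else $0<\phi<1$ and $|\phi'|\le a\min\{\phi,1-\phi\}$ almost everywhere.

In the second case, $F^{-1}\circ\phi$ is $a$-Lipschitz, because $F'=\min\{F,1-F\}$. Define
$$
\phi^*(u)=F\bigl(F^{-1}(\phi(c))+a(u-c)\bigr).
$$
Then $(c-u)(\phi(u)-\phi^*(u))\ge0$ for all $u$, and $\phi^*(u)$ is the probability, given $U=u$, that $Y$ exceeds a fixed threshold.

In both cases, there is thus a set $B$ with $\mathbb E[(c-U)\mathbf 1\{T>c\}]\ge\mathbb E[(c-U)\mathbf 1\{Y\in B\}]$. The right side is smallest for the event $\{\mathbb E[U\mid Y]>c\}$. Integrating over $c$ in (A8), and then using (1), gives
$$
\mathbb E(T-U)^2\ge\mathbb E\operatorname{Var}(U\mid Y)=\frac{\operatorname{mmse}(a/\sqrt J)}{a^2}\ge\frac1{\rho\,(J+a^2/2)}.\qquad\blacksquare
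$$

#### Proof of Theorem 2

Put $S_1=\sum_i\varepsilon_i$, $S_2=\sum_i\varepsilon_i^2$, and $K=8+S_2$. If $D(\boldsymbol\varepsilon)<8$, then $\tau=K/S_1>\varepsilon_{\max}$, and so
$$
S_1^2=KN,\qquad\tau^2=\frac KN,\qquad\frac1{4N}=\frac{2+S_2/4}{S_1^2}.
$$

**The lower bound.** Assume that $D(\boldsymbol\varepsilon)\le4$ and that $N$ is large. Suppose first that $K\ge\sqrt N$. Then $A^2=64N/K\le64\sqrt N$. Lemma A1 with $\boldsymbol\nu=\boldsymbol\mu$ has $H\le I'+4A^2\le4N(1+O(\gamma))$, which proves the claim.

Suppose now that $K<\sqrt N$, so that $\varepsilon_{\max}\le\gamma$. Let $T$ be a private estimator with error $R\le1/(4N)$. Define
$$
\xi=S_1T-\sum_i\varepsilon_iX_i,\qquad\Gamma=\sum_i\varepsilon_i(X_i-\theta).
$$
Then $S_1(T-\theta)=\xi+\Gamma$. Both $\mathbb E(\xi+\Gamma)^2$ and $\mathbb E\Gamma^2$ are at most $K/4$, so $\mathbb E\xi^2\le K$. Write $z(\theta)=\mathbb E\xi$ and $y(\theta)=\mathbb E[\xi|\xi|]$.

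The variable $\xi_i=\xi+\varepsilon_iX_i$ depends only on $T$ and $(X_j)_{j\ne i}$, so (A2) applies to functions of it. At $X_i=\pm1/2$ we have $\xi|\xi|=\xi_i|\xi_i|\mp\varepsilon_i|\xi_i|+O(\varepsilon_i^2)$. Consequently,
$$
\Delta_i(\xi|\xi|)\le\varepsilon_i\bigl(\mathbb E\xi^2-2\,\mathbb E|\xi|\bigr)+O(\varepsilon_i^2K).
$$
Summing over $i$ and using (A1) gives
$$
\mathbb E\xi^2\ge2\,\mathbb E|\xi|+y'/S_1-O(\gamma K). \tag{A9}
$$

Similarly, $\Delta_i\xi=\Delta_i\xi_i-\varepsilon_i\le\varepsilon_i(M-1)$, where $M=\mathbb E|\xi|+C\gamma\sqrt K$. Put $e_i=\varepsilon_i(M-1)-\Delta_i\xi\ge0$, so that $\sum_ie_i=S_1(M-1)-z'$. The hypothesis $D(\boldsymbol\varepsilon)\le4$ gives
$$
\sigma^2\Bigl(\varepsilon_i-\frac{S_2}{S_1}\Bigr)\le\frac{D(\boldsymbol\varepsilon)}{4S_1}\le\frac1{S_1}.
$$
By (A1), therefore,
$$
\mathbb E[\Gamma\xi]=\sigma^2\sum_i\varepsilon_i\Delta_i\xi=\frac{\sigma^2S_2}{S_1}z'-\sigma^2\sum_i\Bigl(\varepsilon_i-\frac{S_2}{S_1}\Bigr)e_i\ge\frac{1+\sigma^2S_2}{S_1}z'-(M-1). \tag{A10}
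$$

When we insert (A9) and (A10) into $\mathbb E(\xi+\Gamma)^2$, the terms in $\mathbb E|\xi|$ cancel. This leaves
$$
S_1^2R\ge2+\sigma^2S_2+\frac{y'+2(1+\sigma^2S_2)z'}{S_1}-O(\gamma K).
$$
Average over $\theta\in[-\gamma,\gamma]$. Since $|y|\le K$ and $|z|\le\sqrt K$, integration by parts bounds the average of the fraction by
$$
O\Bigl(\frac{K^{3/2}}{\gamma S_1}\Bigr)=O\Bigl(\frac{K}{\gamma\sqrt N}\Bigr)=O(\gamma K).
$$
On this interval, $2+\sigma^2S_2=K/4-O(\gamma^2K)$. Hence $R\ge(1-O(\gamma))/(4N)$.

**Sharpness of the threshold.** Choose $r\in(1,2)$ with $4r\le d$. The function $t^2-2r|t|$ has mean $2-2r<0$ under the standard Laplace law, and it vanishes at $0$. Removing mass near $0$ therefore lowers its mean. In particular, the mean is below $2-2r$ under the density proportional to $\min\{e^{-|t|},e^{-x}\}$, for small $x>0$.

A slight dilation of this density is a symmetric density $g$ with the same property and with $\operatorname{Lip}(\log g)<1$. Choose an odd Lipschitz function $h$, with $|h|\le1$, that is close to the sign function. Put $v_g=\int t^2g(t)\,dt$ and $\beta=\int t\,h(t)g(t)\,dt>0$. For suitable $h$ and small $\delta>0$,
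$$
v_g-2r(1-\delta)\beta<2-2r,\qquad\operatorname{Lip}(\log g)+\frac{\delta(1+\operatorname{Lip}h)}{1-\delta}\le1. \tag{A11}
$$
From now on, implied constants may depend on these choices.

Fix $\kappa\in(0,\delta)$, let $k\to\infty$, and put $a=2\sqrt{rk/\kappa}$. Group 1 has $k^2$ users with level $\kappa a/k^2$, and group 2 has $k$ users with level $a/k$. Then $D(\boldsymbol\varepsilon)\le4r$, $N\to\infty$, and
$$
\frac{a^2}{4N}\to\frac{2+r/\kappa}{(1+\kappa)^2}=\frac r\kappa+2-2r+O(\kappa). \tag{A12}
$$

Let $Y_j$ be $a$ times the average of group $j$. Let $\chi(t)$ be the projection of $(1-\delta)\kappa t$ onto $[-\delta,\delta]$. Draw $aT$ from the density
$$
t\mapsto g(t-Y_2)\bigl[1-h(t-Y_2)\,\chi(Y_2-Y_1)\bigr].
$$
It integrates to one because $h$ is odd. By (A11), its logarithm is $\kappa$-Lipschitz in $Y_1$ and $1$-Lipschitz in $Y_2$. Hence $T$ is $\boldsymbol\varepsilon$-private.

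Put $V=Y_2-a\theta$ and $v=\mathbb EV^2\le r/\kappa$. We have $\mathbb EV^4=O(\kappa^{-2})$ and $\mathbb E(Y_1-a\theta)^2\to0$, both uniformly in $\theta$. Using $V\chi(V)\ge(1-\delta)\kappa V^2-\kappa^3V^4/\delta^2$, we obtain
$$
a^2\,\mathbb E(T-\theta)^2=v+v_g-2\beta\,\mathbb E[V\chi(Y_2-Y_1)]\le v\bigl(1-2(1-\delta)\beta\kappa\bigr)+v_g+O(\kappa)+o(1).
$$
For small $\kappa$, the right side is largest at $v=r/\kappa$. By (A11), it is then below the limit in (A12) by a positive constant, once $\kappa$ is small enough and $k$ is large. $\blacksquare$

#### Proof of Theorem 3

It suffices to obtain the factor $1+O(\delta)$ for small rational $\delta$. Put
$$
\eta=\delta^4,\qquad M=N+1,\qquad t_-=\frac{\eta}{\sqrt M},\qquad t=\frac{\sqrt\eta}{\sqrt M},\qquad t_+=\frac{\eta^{-17}}{\sqrt M}.
$$
We will use $\mathcal L(\boldsymbol\varepsilon)\ge1/(12M)$ and $\tau\ge\sqrt{8/N}$, together with the following lemma.

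**Lemma A3.** *Let $0<c\le1$, and suppose $\tanh(\varepsilon_i'/2)\ge c\tanh(\varepsilon_i/2)$ for all $i$. If an $\boldsymbol\varepsilon$-private estimator has mean squared error at most $R$ for all $|\theta|\le c/2$, then $\mathcal L(\boldsymbol\varepsilon')\le R/c^2$.*

*Proof.* Independently replace each $X_i$ by a fair $\pm1/2$ variable with probability $1-c$. Run the estimator and divide by $c$. The new data have mean $c\theta$, which gives the error bound.

Let $q_\pm$ be the probabilities of an output event when $X_i=\pm1/2$. Privacy for user $i$ is equivalent to $|q_+-q_-|\le\tanh(\varepsilon_i/2)(q_++q_-)$. Replacing $X_i$ multiplies $q_+-q_-$ by $c$ and preserves $q_++q_-$. Randomizing the other coordinates preserves the inequality. $\blacksquare$

*Step 1: Capping the large levels.* Let $\varepsilon^{(1)}_i=\min\{\varepsilon_i,t_+\}$. We claim that $\mathcal L(\boldsymbol\varepsilon^{(1)})\le(1+O(\eta))\mathcal L(\boldsymbol\varepsilon)$.

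Let $T$ be $\boldsymbol\varepsilon$-private with error $R$, and let $m$ be the number of capped users. Restrict attention to $|\theta|\le1/(2(1+\eta))$, where $\sigma^2\ge\eta/4$.

First compute a pilot estimate $\tilde\theta$, the projection of $\sum_i\lambda_iX_i/N+Z/(\eta\sqrt N)$ onto $[-1/2,1/2]$. It is $\eta\boldsymbol\varepsilon^{(1)}$-private, because $\lambda_i/\sqrt N\le\min\{\varepsilon_i,\sqrt{2/M}\}$. It also satisfies $\mathbb E(\tilde\theta-\theta)^4=O(\eta^{-4}M^{-2})$.

Next, replace the data of the capped users by synthetic data, as follows.

- Suppose $m\ge\eta^{17}M$. Count the positive entries and add integer noise with probabilities proportional to $e^{-t_+|j|}$. Project the count onto $[0,m]$, and draw a uniformly random vector with that count. The noise has mean absolute value at most $1/t_+$. By unimodality, shifting a binomial law by $j$ changes it in total variation by $O(|j|/\sqrt{m\sigma^2})$. The synthetic data are therefore within total variation $O(\eta^8)$ of fresh samples.
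- Suppose $m<\eta^{17}M$. Draw $m$ independent samples with mean $\tilde\theta$. Given $\tilde\theta$, Pinsker's inequality puts them within total variation $\sqrt m\,|\tilde\theta-\theta|/\sigma$ of fresh samples. This distance has expectation $O(\eta^7)$.

Run $T$ on the modified data, and project its output onto $[\tilde\theta-r,\tilde\theta+r]$, where $r=\eta^{-3}/\sqrt M$. By composition, the result $\tilde T$ is $(1+\eta)\boldsymbol\varepsilon^{(1)}$-private.

In both cases, we can couple the modified dataset with $n$ independent samples of mean $\theta$ so that they agree with probability $1-O(\eta^7)$. There are three possibilities.

- If $|\tilde\theta-\theta|\le r$ and the datasets agree, the projection does not increase the error of $T$.
- If $|\tilde\theta-\theta|\le r$ and they disagree, then $|\tilde T-\theta|\le2r$.
- If $|\tilde\theta-\theta|>r$, then $|\tilde T-\theta|\le2|\tilde\theta-\theta|$.

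Hence
$$
\mathbb E(\tilde T-\theta)^2\le R+O(r^2\eta^7)+\frac{4\,\mathbb E(\tilde\theta-\theta)^4}{r^2}=R+O(\eta/M).
$$
Since $\tanh((1+\eta)x)\le(1+\eta)\tanh x$ for $x\ge0$, Lemma A3 with $c=1/(1+\eta)$ proves the claim.

*Step 2: Bundling the small levels.* Call user $i$ *small* if $\varepsilon_i<t_-$, and give such a user the weight $\omega_i=e^{\varepsilon_i}-1\le2\sqrt\eta\,t$. Small users have $\lambda_i\le1/2$, so their total weight is at most $4A=O(\sqrt M)$.

Greedily form $k$ bundles, each with weight in $[t,(1+2\sqrt\eta)t]$, leaving a remainder of weight less than $t$. Obtain $\boldsymbol\varepsilon^{(2)}$ from $\boldsymbol\varepsilon^{(1)}$ by replacing the small users with $k$ users of level $\log(1+t)$.

Any $\boldsymbol\varepsilon^{(2)}$-private estimator can be run on the original users. From each bundle, secretly select one member with probability proportional to $\omega_i$, and use her datum. The selected data are independent with mean $\theta$. User $i$ is selected with probability at most $\omega_i/t$. By (A2), changing her datum multiplies an output probability by at most $1+t\cdot\omega_i/t=e^{\varepsilon_i}$. The resulting estimator is therefore $\boldsymbol\varepsilon^{(1)}$-private.

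Conversely, let $T$ be $\boldsymbol\varepsilon^{(1)}$-private with error $R$, and let $\bar X$ be the average of the $k$ new users' data. Feed $T$ independent samples with mean $\bar X$ in place of the bundled users, and fixed values in place of the remainder. If $k=0$, only the fixed values are needed, and the factors involving $\bar X$ below are absent.

Let $B\le k(1+2\sqrt\eta)t$ be the total bundled weight. By (A2), the logarithm of every output probability is $B$-Lipschitz in $\bar X$. Each new user thus has privacy loss at most $B/k\le(1+2\sqrt\eta)t$. For the same reason, the mean squared error is at most $R\,e^t\,\mathbb Ee^{B|\bar X-\theta|}$.

Now $B^2/k=O(Bt)=O(\sqrt\eta)$. Hoeffding's inequality therefore bounds this error by $(1+O(\eta^{1/4}))R$. Applying Lemma A3 with $c=1-O(\sqrt\eta)$ gives
$$
\mathcal L(\boldsymbol\varepsilon^{(2)})\le(1+O(\delta))\,\mathcal L(\boldsymbol\varepsilon^{(1)}).
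$$

*Step 3: Rounding.* All entries of $\boldsymbol\varepsilon^{(2)}$ lie in $[t_-,t_+]$. By concavity, the numbers $\tanh(\varepsilon_i^{(2)}/2)$ are within a factor $\eta^{-18}$ of one another. Round each of them down to a power of $1-\delta$. The resulting vector $\boldsymbol\varepsilon^{(3)}$ has $\ell=O(\delta^{-1}\log(1/\delta))$ distinct levels. By Lemma A3, $\mathcal L(\boldsymbol\varepsilon^{(3)})\le(1-\delta)^{-2}\mathcal L(\boldsymbol\varepsilon^{(2)})$.

*Step 4: The linear program.* Averaging an estimator over permutations of users with equal levels preserves its privacy and its error. We may therefore assume that it depends only on the $\ell$ counts of positive entries. These counts take at most $(n+1)^\ell$ values.

By Theorem 1(a), $\mathcal L(\boldsymbol\varepsilon^{(3)})\ge1/(12(n+1))$. Restricting the output to a grid in $[-1/2,1/2]$ of mesh at most $\delta/\sqrt{n+1}$ thus costs a factor $1+O(\delta)$. By (A1), the mean squared error is $(n+2)$-Lipschitz in $\theta$. Checking it only on a grid of mesh $\delta/(n+2)^2$ costs another such factor.

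Take as variables the probabilities of each output given each vector of counts. Normalization, privacy between neighboring counts, and the error bounds at the grid points are all linear constraints. The numbers $e^{\varepsilon_i^{(3)}}$ are rational, so the program has rational coefficients and size $(n+1)^{O(\ell)}$. Solve it, and run the solution through the selection rule of Step 2. The resulting estimator is $\boldsymbol\varepsilon$-private and has error at most $(1+O(\delta))\mathcal L(\boldsymbol\varepsilon)$. $\blacksquare$

#### Proof of Corollary 1

The fraction in $\mathrm{LIN}$ is the error of a $\mathbf y$-private estimator, so $\mathrm{OPT}\le\mathrm{LIN}$. Taking $y_i=n^{-2/3}$ shows that both values are $O(n^{1/3})$.

Consider any $\boldsymbol\varepsilon$ whose objective is at most $2\,\mathrm{OPT}$. It has $\mathcal L(\boldsymbol\varepsilon)=O(n^{-2/3})$, so Theorem 1(a) gives $N+1=\Omega(n^{2/3})$. Take $y_i=\tau\lambda_i\le\varepsilon_i$. By Lemma 1 and Theorem 1(b),
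$$
\mathrm{LIN}\le\frac{n+1}{4N}+\sum_i\psi_i\varepsilon_i\le\bigl(\rho+O(n^{-1/6})\bigr)\Bigl((n+1)\mathcal L(\boldsymbol\varepsilon)+\sum_i\psi_i\varepsilon_i\Bigr).
$$
Taking the infimum over such $\boldsymbol\varepsilon$ gives the claim. $\blacksquare$
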